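\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Q}{\mathbb Q}
\nc{\Aff}{\mathbb A}
\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\ab}{\mathfrak a}
\nc{\kk}{\mathfrak k}
\nc{\q}{\mathfrak q}
\nc{\n}{\mathfrak n}
\nc{\m}{\mathfrak m}
\nc{\lv}{\mathfrak l}
\nc{\ff}{\mathfrak f}
\nc{\s}{\mathfrak s}
\nc{\pp}{\mathfrak p}
\nc{\Oo}{\mathcal O}
\nc{\V}{\mathcal V}
\nc{\R}{\mathcal R}
\nc{\Gr}{\mathcal Gr}
\nc{\AO}{\mathcal{AO}}
\nc{\pa}{\partial}
\nc{\inv}{^{-1}}
\nc{\Ad}{\operatorname{Ad}}
\nc{\ad}{\operatorname{ad}}
\nc{\Res}{\operatorname{Res}}
\nc{\Sol}{\operatorname{Sol}}
\nc{\bs}{\backslash}
\nc{\wt}{\widetilde}

\begin{document}

\title{Affine Opers for Arbitrary Formal Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Frenkel identified the moduli of $G$--bundles on a curve, reduced near one point to a Heisenberg subgroup $A$ of the loop group, with a moduli space of affine opers. Their theorem needs a strongly regular element $p$ of the Lie algebra of $A$, which forces the monodromy of $A$ to be a regular conjugacy class of the Weyl group. We prove the isomorphism for every Heisenberg subgroup, with any monodromy and any singularities. It suffices that every root have a pole on $p$, and this condition is necessary.

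We then determine the Heisenbergs for which the functions on the big cell form a ring of differential polynomials for some $p$. All smooth Heisenbergs have this property, so every conjugacy class of the Weyl group gives a polynomial soliton hierarchy in finitely many fields. Some singular Heisenbergs do not have it. In the graded setting of de Groot, Hollowood and Miramontes we obtain such a hierarchy for the whole range of $p$.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background.}

Let $G$ be a connected semisimple complex group, $X$ a smooth projective curve and $\infty\in X$ a point. The loop group $LG$ at $\infty$ contains the subgroups $LG_+$ and $LG^X_-$ of loops regular at $\infty$ and on $X\setminus\infty$. A Heisenberg subgroup $A\subset LG$ is a maximal torus of $G$ over the field of Laurent series. Its conjugacy class is determined by its monodromy, a conjugacy class $[w]$ in the Weyl group $W$ \cite{KP,KL}. Its position relative to $LG_+$ is a finer invariant, which records the singularities of a formal spectral curve. Put $A_+=A\cap LG_+$. The Lie algebra $\ab$ of $A$ acts by commuting flows on the abelianized Grassmannian
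$$\Gr_A=LG_-^X\bs LG/A_+ .$$

Building on \cite{DS,FF}, Ben-Zvi and Frenkel described these flows as soliton equations. Following a point of $\Gr_A$ along the flow of one element $p\in\ab$ produces a connection on the formal disc, an affine oper. Their main result \cite[Theorem 8.5.2]{BF} states that this is an isomorphism of moduli stacks when $p$ is strongly regular. If $r_\alpha(p)\in\Q_{\ge0}$ denotes the order of the pole of the root $\alpha$ on $p$, the hypothesis says that the numbers $r_\alpha(p)$ are positive and {\em all equal}. Such an element exists only if $[w]$ is regular in the sense of Springer \cite{FHM,DF}. For $SL_n$ this leaves the partitions $(k,\dots,k)$ and $(k,\dots,k,1)$, and for $E_8$ it leaves $13$ of the $112$ classes.

To our knowledge this restriction has not been removed. Safronov \cite{Sa} studied Virasoro constraints on $\Gr_A$, and Nakatsuka \cite{Na} identified the functions on the big cell with a classical $W$--algebra in a family of regular cases. De Groot, Hollowood and Miramontes \cite{dGHM} also allow homogeneous elements that are not regular. The local flows then come from the center of the centralizer, and the existence of a gauge slice is a separate hypothesis (see \cite{FM}). The hierarchies of \cite{DKV,DJKV} are attached to nilpotent elements rather than to Heisenbergs. For non-regular classes the flows themselves are known in Grassmannian, bilinear and, for classical groups, pseudodifferential form \cite{LM,HM,KvdL}. What is missing in general is their description by opers and by finitely many independent fields.

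\subsection{The Present Work.}

Call $p\in\ab$ {\em admissible} if $r_\alpha(p)>0$ for every root $\alpha$, and put
$$d(p)=\sum_\alpha r_\alpha(p).$$
Every Heisenberg contains admissible elements: multiply a regular element by a function with a pole of high order. We prove the following.

\begin{enumerate}
\item[(1)] For every $X$, every $A$ and every admissible $p$, the stack $\Gr_A$ is isomorphic to a stack of affine opers. This stack can be defined without choosing a filtration of the loop algebra. If $p$ is not admissible, the isomorphism fails for every choice of structure group of the opers (Theorem~\ref{main}).

\item[(2)] Let $X=\mathbb P^1$, and let $\R_A$ be the ring of functions on the big cell, with the derivation $\pa_p$ given by $p$. It is finitely generated as a differential ring if and only if $p$ is admissible. We give a necessary and sufficient condition on $A$ for it to be a ring of differential polynomials for some $p$. When the condition holds, every $p$ with all $r_\alpha(p)$ large will do, and there are $d(p)$ fields. The condition holds for all smooth Heisenbergs, hence for a representative of every class $[w]$ (Theorem~\ref{soliton}).

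\item[(3)] For graded Heisenbergs and the modified, partially modified and KdV type phase spaces of \cite{dGHM}, {\em every} admissible $p$ gives a ring of differential polynomials in $d(p)$ fields (Theorem~\ref{graded}).
\end{enumerate}

For singular Heisenbergs these results also correct two statements of \cite{BF}. The definition of affine opers given there lacks a condition (\S\ref{compare}), and $\R_A$ need not be a ring of differential polynomials even when $p$ is strongly regular (\S\ref{examples}). We do not decide which $p$ with small $r_\alpha(p)$ give differential polynomials outside the setting of (3), and we do not treat Hamiltonian structures.

The usual proof of the Drinfeld--Sokolov gauge inverts the leading term of $\ad p$. We use instead a chain of stabilizers determined by $p$ itself. This is Cartan's method of moving frames, and the stabilization of the chain is modeled on Willis's construction of tidy subgroups \cite{Wi}. The explicit subgroups that appear, and the twisted Levi subalgebras of \S\ref{sec graded}, are of the kind introduced by Yu \cite{Yu}; see also \cite{KV}. Up to a shift, admissibility is the regularity condition on the toral polar data of Ng\^o and Yun \cite{NY}. The functions $\sigma_q$ of \S\ref{slice} are the familiar logarithmic derivatives of the tau function, which Wu \cite{Wu} used to normalize dressing operators in the principal case. The obstruction in (2) is a failure of controllability of a linearized system, as in the theory of flat control systems \cite{FLMR}.

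\subsection{Summary of Contents.}

In \S\ref{sec gauge} we define opers for an arbitrary element of the loop algebra and an arbitrary level subgroup, and decide when they are classified by a double quotient. In \S\ref{sec heis} we specialize to Heisenbergs and prove the main theorem. The big cell is studied in \S\ref{sec cell}, and graded Heisenbergs in \S\ref{sec graded}.

\subsection{Conventions.}

Let $z\inv$ be a formal coordinate at $\infty$, $F=\C((z\inv))$ and $\Oo=\C[[z\inv]]$. The valuation $v$ on $\overline F$ satisfies $v(z\inv)=1$. We write $\g$ for the Lie algebra of $G$, $\h$ for a Cartan subalgebra, $\ell$ for the rank and $(\,,)$ for the Killing form. Thus $LG(R)=G(R((z\inv)))$ and $L\g=\g\otimes F$. The kernel of $LG_+\to G$ is $LG_{>0}$. Torsors and quotient stacks are taken in the \'etale topology.

A differential algebra is a commutative $\C$--algebra $S$ with a derivation $\pa$. For a closed subspace $\kk\subset L\g$, we denote by $\kk(S)$ the closure of $\kk\otimes S$ in $\g\otimes S((z\inv))$. The gauge action is written on the right:
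$$J^k=\Ad_k\inv J+k\inv\pa k,\qquad\text{so that}\qquad k\inv(\pa+J)k=\pa+J^k .$$

We use the following standard facts. Affine group schemes over $\C$ are reduced. The orbits of a unipotent group on an affine variety are closed (Kostant--Rosenlicht) and are isomorphic to affine spaces. A torsor over an affine scheme under a countable inverse limit of unipotent groups is trivial; in particular the orbit maps of such a group have sections. Every maximal ideal of a countably generated $\C$--algebra has residue field $\C$.

\section{A Gauge Theorem.}\label{sec gauge}

In this section $p$ is any element of $L\g$. We attach to $p$ and a subgroup $K$ a stack of opers and a subgroup $K_\infty\subset K$, and compare that stack with $LG^X_-\bs LG/K_\infty$.

\subsection{Level Subgroups.}

\subsubsection{Definition.}
Let $V$ be a faithful representation of $G$ and $M\subset V\otimes F$ an $\Oo$--lattice. Let $C_0\subset LG$ be the stabilizer of $M$, and $C_m$ the kernel of its action on $M/z^{-m}M$. A {\em level subgroup} is a closed subgroup scheme $K$ with $C_m\subset K\subset C_0$ for some $V$, $M$ and $m$.

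\subsubsection{}
The groups $C_0/C_m$ are linear algebraic groups, and $C_1$ is pro--unipotent. The Lie algebra $\kk$ of a level subgroup is open and bounded in $L\g$, and its elements have integral eigenvalues on $V\otimes F$. The quotient $L\g/\kk$ is a union of finite--dimensional representations of $K$, so the stabilizer of a vector in it is again a level subgroup. We may therefore define
$$K_0=K,\qquad K_{n+1}=\{k\in K_n:\ \Ad_kp\equiv p \bmod \kk_n\},\qquad K_\infty=\bigcap_n K_n .$$
The Lie algebras of these groups are
\begin{equation}\label{kn}
\kk_n=\{\xi\in L\g:\ (\ad p)^j\xi\in\kk\ \text{ for } 0\le j\le n\}.
\end{equation}
The group $K_{n+1}$ acts on the finite--dimensional affine space
$$Z_n=(p+\kk_n)/\kk_{n+1},$$
and the stabilizer of $[p]\in Z_n$ is $K_{n+2}$.

\subsubsection{Definition.}
The level subgroup $K$ is {\em adapted} to $p$ if $K_{n+1}$ acts transitively on $Z_n$ for every $n\ge0$.

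\subsubsection{Lemma.}\label{tidy}
\begin{enumerate}
\item[(1)] Let $U\subset K_{n+1}$ be a closed pro--unipotent subgroup whose Lie algebra satisfies $[p,\mathfrak u]+\kk_{n+1}=\kk_n$. Then $U$ acts transitively on $Z_n$.
\item[(2)] For any level subgroup $K$, the group $K_n$ is adapted to $p$ for all large $n$.
\end{enumerate}

\subsubsection{Proof.}
In (1) the orbit of $[p]$ is open by the hypothesis and closed by unipotence, so it is all of $Z_n$.

By \eqref{kn}, $\ad p$ embeds $\kk_{n+1}/\kk_{n+2}$ into $\kk_n/\kk_{n+1}$. These spaces are finite--dimensional, so the embedding is bijective for large $n$. The images of the $\kk_n$ in the Lie algebra of $C_0/C_1$ decrease, so they stabilize. Hence for large $n$ we have $\kk_{n+1}=\kk_{n+2}+\mathfrak u$, where $U=K_{n+1}\cap C_1$. Thus (1) applies for all large $n$. Since $(K_n)_j=K_{n+j}$, this proves (2).

\subsection{The Gauge.}

Let $\mathbf O\cong K/K_1$ be the $K$--orbit of $[p]$ in $L\g/\kk$.

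\subsubsection{Proposition.}\label{gauge}
Let $S$ be a differential algebra and $J\in L\g(S)$.
\begin{enumerate}
\item[(1)] Let $0\le n\le\infty$ and $k\in K(S)$. If $J$ and $J^k$ both lie in $p+\kk_n(S)$, then $k\in K_{n+1}(S)$.
\item[(2)] Suppose that $K$ is adapted to $p$ and that $J$ mod $\kk$ lies in $\mathbf O(S)$. Then, after an \'etale cover of $S$, there is $k\in K(S)$ with $J^k\in p+\kk_\infty(S)$. No cover is needed if $K$ is pro--unipotent.
\end{enumerate}

\subsubsection{Proof.}\label{gauge proof}
If $k\in K_j(S)$ then $k\inv\pa k\in\kk_j(S)$, and therefore
\begin{equation}\label{noder}
J^k\equiv\Ad_k\inv J \bmod \kk_j(S).
\end{equation}
In the situation of (1), suppose that $k\in K_j(S)$ with $j\le n$ finite. Then \eqref{noder} gives $p\equiv\Ad_k\inv p$ modulo $\kk_j(S)$, that is $k\in K_{j+1}(S)$. Induction proves (1).

For (2), note that an orbit map of a level subgroup factors through an algebraic quotient with pro--unipotent kernel. So it has sections \'etale locally, and globally if the group is pro--unipotent. Choose $k_0\in K(S)$ with $\Ad_{k_0}[p]=[J]$ in $\mathbf O(S)$. Then $J_0=J^{k_0}$ lies in $p+\kk_0(S)$. Given $J_n\in p+\kk_n(S)$, choose $k_{n+1}\in K_{n+1}(S)$ with $\Ad_{k_{n+1}}[p]=[J_n]$ in $Z_n(S)$. By \eqref{noder}, $J_{n+1}=J_n^{k_{n+1}}$ lies in $p+\kk_{n+1}(S)$.

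It remains to make the process converge. Fix $m\ge1$. The images of the $K_n$ in $C_0/C_m$ are closed subgroups, so they stabilize, and $K_{n+1}=(K_{n+1}\cap C_m)K_{n+2}$ for large $n$. For these $n$ the pro--unipotent group $K_{n+1}\cap C_m$ is already transitive on $Z_n$. Hence for large $n$ we can take $k_n\in C_{m(n)}(S)$ with $m(n)\to\infty$, and only finitely many steps require a cover. The product $k=k_0k_1k_2\cdots$ then converges in $K(S)$. For each $n$, the element $J^k$ is a gauge transform of $J_n$ by an element of $K_{n+1}(S)$, so it lies in $p+\kk_n(S)$. This proves (2).

\subsection{Opers.}

\subsubsection{Definition.}\label{oper}
An {\em affine $(K,p)$--oper} over a $\C$--algebra $R$ is a quadruple $(\V,\nabla,\V_-,\V_K)$. Here $\V$ is an $LG$--torsor on $\operatorname{Spf}R[[t]]$, $\nabla$ is a connection along $t$, $\V_-$ is a flat reduction to $LG^X_-$, and $\V_K$ is a reduction to $K$. We require that in local frames of $\V_K$
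$$\nabla=\pa_t+J,\qquad J \bmod\kk\ \in\ \mathbf O(R[[t]]).$$
In the language of \cite[\S2.1]{BF}, $\V_K$ has relative position $\mathbf O$ (up to the choice of sign of $t$). These objects form a stack $\AO_{K,p}$.

\subsubsection{}\label{ode}
Let $J\in p+\kk_\infty(R[[t]])$. The equation $J^k=p$ reads
$$k\inv\pa_tk=p-\Ad_k\inv J .$$
For $k\in K_\infty$ the right side lies in $\kk_\infty$. The equation is therefore given by a time--dependent vector field on $K_\infty$, and it has a unique solution $k\in K_\infty(R[[t]])$ with any prescribed $k(0)\in K_\infty(R)$. For $J=p$ the solution is $e^{-tp}k(0)e^{tp}$.

A point of $LG^X_-\bs LG/K_\infty$ is an $LG$--torsor with reductions to $LG_-^X$ and $K_\infty$. Extend the torsor and the first reduction constantly in $t$, with the trivial connection. Put $\V_K=s\,e^{tp}K$, where $s$ is a local section of the second reduction. By the previous paragraph $\V_K$ does not depend on $s$. In the frame $se^{tp}$ the connection is $\pa_t+p$. We obtain a morphism
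$$\Phi:\ LG^X_-\bs LG/K_\infty\longrightarrow\AO_{K,p}.$$

\subsubsection{Theorem.}\label{general}
For every $p\in L\g$ and every level subgroup $K$, the morphism $\Phi$ is fully faithful. It is an isomorphism if and only if $K$ is adapted to $p$.

\subsubsection{Proof.}
A flat reduction on the formal disc is determined by its fiber at $t=0$, which may be chosen freely. In frames of the form $se^{tp}$, an isomorphism between two opers in the image of $\Phi$ is thus an element $k\in K(R[[t]])$ such that $p^k=p$ and $k(0)$ matches the $LG_-^X$--reductions. By Proposition~\ref{gauge}(1) we have $k\in K_\infty(R[[t]])$. By \S\ref{ode}, the solutions of $p^k=p$ correspond bijectively to their values $k(0)\in K_\infty(R)$. So $\Phi$ is fully faithful.

Suppose that $K$ is adapted. Apply Proposition~\ref{gauge}(2) to $S=R[[t]]$; the completion of an \'etale cover of $S$ has the form $R'[[t]]$, with $R'$ an \'etale cover of $R$. Together with \S\ref{ode}, this shows that any oper locally has a frame of $\V_K$ in which $\nabla=\pa_t+p$. Such a frame has the form $se^{tp}$ with $s$ flat. Thus $\Phi$ is locally essentially surjective, and so it is an isomorphism.

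Conversely, suppose that $\Phi$ is an isomorphism, and let $J\in p+\kk_n$ be constant. The connection $\pa_t+J$, with any flat reduction, is an oper over $\C$. Hence $J=p^k$ for some $k\in K(\C[[t]])$. Proposition~\ref{gauge}(1) gives $k\in K_{n+1}(\C[[t]])$, and then $[J]=\Ad_{k(0)}\inv[p]$ in $Z_n$ by \eqref{noder}. So $K$ is adapted.

\section{Heisenbergs and Affine Opers.}\label{sec heis}

From now on $A$ is an arbitrary Heisenberg subgroup and $p\in\ab$. We compute $K_\infty$, exhibit adapted subgroups, and deduce the main theorem.

\subsection{Filtrations.}\label{filt}

Choose a finite extension $E=\C((z^{-1/b}))$ of $F$ and $\gamma\in G(E)$ with $\Ad_\gamma(\ab\otimes_F E)=\h\otimes E$. Then $\Ad_\gamma$ identifies $\ab$ with the space of Laurent series
\begin{equation}\label{series}
\sum_j a_jz^{-j},\qquad a_j\in\h,\quad wa_j=e^{2\pi ij}a_j,
\end{equation}
where $w\in W$ is the monodromy. Each root $\alpha$ gives an element $\alpha(p)\in E$, and
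$$r_\alpha(p)=\max\big(0,-v(\alpha(p))\big).$$

As in \cite[\S5.6]{BF}, let $L\g^{\ge c}$ (resp.\ $L\g^{>c}$) consist of the $\xi\in L\g$ for which $\Ad_\gamma\xi$ has valuation $\ge c$ (resp.\ $>c$). The same superscripts on a subspace denote its intersections with these lattices. Put $LG^+=LG\cap\gamma\inv G[[z^{-1/b}]]\gamma$. It is the stabilizer of the lattice $\gamma\inv V[[z^{-1/b}]]$ in $V\otimes E\cong V^{\oplus b}\otimes F$, hence a level subgroup. For $c\ge0$ it has the normal pro--unipotent level subgroup $LG^{>c}=\exp L\g^{>c}$. Elements of $A_+$ have eigenvalues of valuation zero, so $A_+\subset LG^+$. The Heisenberg is called {\em smooth} if $\ab^{\ge0}\subset L\g_+$.

For $r>0$, the sum of the root spaces with $r_\alpha(p)=r$ is Galois stable, so it descends to a subspace $\q_r\subset L\g$. Let $\q_0$ be obtained likewise from $\ab$ and the remaining root spaces. Thus $p$ is admissible exactly when $\q_0=\ab$. The decomposition $L\g=\bigoplus_{r\ge0}\q_r$ is compatible with the filtration, $\ad p$ preserves each $\q_0^{\ge c}$, and
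\begin{equation}\label{shift}
\ad p:\ \q_r^{\ge c+r}\ \xrightarrow{\ \sim\ }\ \q_r^{\ge c}\qquad(r>0).
\end{equation}
Indeed, these statements are clear over $E$, and the projections to the $\q_r$ and the inverse of $\ad p$ on $\q_r$ are defined over $F$. Taking the valuation of the determinant in \eqref{shift} gives
\begin{equation}\label{count}
\dim_\C\ \q_r^{\ge c}/\q_r^{\ge c+r}=r\dim_F\q_r .
\end{equation}
The same statements hold with $>$ in place of $\ge$.

\subsubsection{Lemma.}\label{limit}
For any level subgroup $K$, the Lie algebra $\kk_\infty$ is an open subspace of $\q_0$. If $p$ is admissible, then $K_\infty=K\cap A$.

\subsubsection{Proof.}
For large $c$ the space $\q_0^{\ge c}$ lies in $\kk$. It is $\ad p$--stable, so it lies in $\kk_\infty$. If $\xi$ has a nonzero component in some $\q_r$ with $r>0$, then the sequence $(\ad p)^j\xi$ is unbounded by \eqref{shift}, so $\xi\notin\kk_\infty$.

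Let $p$ be admissible. Clearly $K\cap A\subset K_\infty$, and the opposite inclusion may be checked on $\C$--points. An element $k\in K_\infty(\C)$ normalizes $\kk_\infty$, hence its $F$--span $\ab$. So it acts on $\h\otimes E$ through some $w'\in W$. The element $w'p-p$ lies in $\kk_\infty$, so it has no pole. Therefore $w'$ fixes the coefficients $a_j$, $j<0$, of the expansion \eqref{series} of $p$. By admissibility no root vanishes on all of them, so their span contains a regular element of $\h$. Hence $w'=1$ and $k\in A$.

\subsubsection{Lemma.}\label{explicit}
Let $K=LG^+$, or let $K=A^*\cdot LG^{>c}$, where $c\ge0$ and $A^*$ is a closed subgroup of $A\cap LG^+$. Then $K$ is adapted to every $p\in\ab$, and $\dim K/K_1=d(p)$.

\subsubsection{Proof.}
In the second case \eqref{kn} and \eqref{shift} give
$$\kk_n=(\ab^*+\q_0^{>c})\oplus\bigoplus_{r>0}\q_r^{>c+nr},$$
and in the first they give $\kk_n=\bigoplus_{r\ge0}\q_r^{\ge nr}$. In both cases the summands of $\kk_{n+1}$ with $r>0$ lie in $L\g^{>0}$, and $\ad p$ maps them onto the corresponding summands of $\kk_n$. So Lemma~\ref{tidy}(1) applies to $U=K_{n+1}\cap LG^{>0}$. The dimension follows from \eqref{count}.

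\subsection{The Isomorphism.}

If a level subgroup $K$ contains $A_+$, then so does $K_\infty$, and we have the morphism
$$\Phi_K:\ \Gr_A\longrightarrow LG^X_-\bs LG/K_\infty\ \xrightarrow{\ \Phi\ }\ \AO_{K,p}.$$
This is the construction of \cite{BF}: restrict the tautological bundle to an orbit of $e^{tp}$, and induce its $A_+$--reduction to $K$. It takes the flow of $p$ to translation in $t$.

\subsubsection{Theorem.}\label{main}
Let $X$ be any smooth projective curve, $A\subset LG$ any Heisenberg subgroup, $p\in\ab$, and $K\supset A_+$ a level subgroup.
\begin{enumerate}
\item[(1)] Suppose that $p$ is admissible. Then $\Phi_K:\Gr_A\to\AO_{K,p}$ is an isomorphism if and only if $K$ is adapted to $p$ and $K\cap A=A_+$. This holds for each of the following groups:
\begin{enumerate}
\item[(a)] $K=(LG_+)_n$, for all large $n$;
\item[(b)] $K=A_+\cdot LG^{>c}$, for all $c\ge0$ with $\ab^{>c}\subset L\g_+$;
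\item[(c)] $K=LG^+$, if $LG^+\subset LG_+$.
\end{enumerate}
\item[(2)] If $p$ is not admissible, then for every $K$ the nonempty fibers of $\Phi_K$ are infinite--dimensional.
\end{enumerate}

\subsubsection{Proof.}
The first arrow in the definition of $\Phi_K$ is surjective with fibers $K_\infty/A_+$, and the second is fully faithful by Theorem~\ref{general}. If $p$ is not admissible then $\q_0\ne\ab$, so $\kk_\infty/\ab_+$ is infinite--dimensional by Lemma~\ref{limit}. This proves (2).

If $p$ is admissible then $K_\infty=K\cap A$, and the criterion in (1) follows from Theorem~\ref{general}. The groups in (a), (b) and (c) all meet $A$ in $A_+$. They are adapted by Lemmas~\ref{tidy}(2) and~\ref{explicit}.

\subsubsection{Remarks.}\label{compare}
Groups as in (a) and (b) exist for every $A$. Those in (a) depend only on $p$ and $n$, and involve no filtration.

In case (c) the stack $\AO_{LG^+,p}$ is that of \cite[Definition 8.4.2]{BF}. Thus their theorem holds there, with the same opers, for all admissible $p$ and for no others.

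When $L\g^{\ge0}\not\subset L\g_+$, as happens for every singular $A$, their definition includes a further reduction to $LG^+\cap LG_+$ and puts no condition on its derivative. Read literally, it gives a stack whose fibers over $\AO_{LG^+,p}$ are spaces of arcs in $LG^+/(LG^+\cap LG_+)$. These are infinite--dimensional, while the fibers $(A\cap LG^+)/A_+$ of $\Gr_A$ over $\AO_{LG^+,p}$ are finite--dimensional. So a further condition is needed. Definition~\ref{oper}, with $K$ as in (a) or (b), supplies one.

\section{The Big Cell.}\label{sec cell}

In this section $X=\mathbb P^1$ and $L\g_-=\g[z]$. We ask when the flows are evolution equations for finitely many independent functions. The big cell $\Gr^\circ=G\bs LG_+\cong LG_{>0}$ is open in $LG_-\bs LG$. So $L\g$ acts on it by vector fields $g\mapsto g\cdot\xi$, and its tangent space at $g$ is $L\g/\Ad_g\inv L\g_-$. Let $A'_+=A_+\cap LG^{>0}$ be the pro--unipotent radical of $A_+$, with Lie algebra $\ab'_+$. As in \cite{BF}, the phase space is
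$$Gr^\circ_A=\Gr^\circ/A'_+ .$$

\subsection{A Global Slice.}\label{slice}

\subsubsection{Lemma.}\label{B}
For large $c$, the group $K=A'_+\cdot LG^{>c}$ lies in $LG_+$, and there is a $K$--equivariant isomorphism $\Gr^\circ\cong B\times K$. Here $B$ is a smooth affine variety such that $B\times\Aff^\ell$ is an affine space.

\subsubsection{Proof.}
For $q,a\in\ab$ put $\omega(q,a)=\Res(q,da)$, where $d$ is the differential in $z$. Since $q$ is orthogonal to the image of $\ad a$, this form is unchanged when $q$ and $a$ are conjugated by $\gamma$. It then follows from \eqref{series} that every continuous linear functional on $\ab^{>0}$ is $\omega(q,\cdot)$ for some $q\in\ab$. The formula
$$\sigma_q(g)=\Res(q,g\inv dg)$$
defines a regular function on $G\bs LG_+$, and the same orthogonality gives
$$\sigma_q(ge^a)=\sigma_q(g)+\omega(q,a),\qquad a\in\ab'_+ .$$
Let $\overline\ab=\ab'_+/(\ab'_+\cap L\g_{>0})$. It is a quotient of $\ab'_+/z\inv\ab'_+$, so its dimension is at most $\ell$. Finitely many of the $\sigma_q$ define an $A'_+$--equivariant morphism $\sigma:\Gr^\circ\to\overline\ab$.

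Take $c\geq0$ so large that $LG^{>c}$ lies in $LG_{>0}$ and preserves $\sigma$. Put $K'=K\cap LG_{>0}$, so that $K/K'=\overline\ab$. The quotient $\Gr^\circ/K'=LG_{>0}/K'$ is an affine space, and $\sigma$ identifies it with $B\times\overline\ab$, where $B$ is the fiber over $0$. Thus $\Gr^\circ\to B$ is a $K$--torsor. It is trivial because $B$ is affine and $K$ is pro--unipotent.

\subsubsection{}\label{flows}
It follows that $Gr^\circ_A\cong B\times K/A'_+$ is an affine scheme. Let $\R_A$ be its ring of functions. The elements $q\in\ab$ give commuting derivations $\pa_q$ of $\R_A$.

The quotient $\ab/\ab'_+$ acts faithfully, so there are infinitely many independent flows. Indeed, suppose that $\pa_q=0$. Evaluating at $g=1$, we may change $q$ by an element of $\ab'_+$ so that $q\in L\g_-$. Differentiating at $g=1$ gives $[\eta,q]\in L\g_-+\ab'_+$ for all $\eta\in L\g_{>0}$. For $\eta$ close to $0$ this commutator lies in $\kk$, and $\kk\cap L\g_-=0$ by the lemma. So it lies in $\ab$. It is also orthogonal to $\ab$, hence zero, and we conclude that $q=0$.

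The flows have a zero curvature form. Choose a section $g\in LG_{>0}(\R_A)$ of $\Gr^\circ\to Gr^\circ_A$. For each $q$ there is a unique $J_q\in\g[z]\otimes\R_A$ such that $g\inv(\pa_q+J_q)g$ lies in $\pa_q+q+\ab'_+(\R_A)$. The commutator $[\pa_q+J_q,\pa_{q'}+J_{q'}]$ takes values in $L\g_-\cap\Ad_g\ab'_+$, so it vanishes.

\subsection{Differential Polynomials.}

Put $\langle\xi,\eta\rangle=\Res(\xi,\eta)\,dz$. The subspace $L\g_-$ is its own annihilator for this pairing.

\subsubsection{Definition.}
The Heisenberg $A$ is {\em obstructed} if some nonzero $\xi\in\ab$ with $\langle\xi,\ab'_+\rangle=0$ is $LG_+$--conjugate to an element of $\g[z]$.

\subsubsection{Theorem.}\label{soliton}
Let $A$ be any Heisenberg subgroup.
\begin{enumerate}
\item[(1)] The differential algebra $(\R_A,\pa_p)$ is finitely generated if and only if $p$ is admissible.
\item[(2)] If $A$ is unobstructed, there is a number $\rho>0$ such that for every $p\in\ab$ with all $r_\alpha(p)\ge\rho$,
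$$\R_A\cong\C[v_i^{(n)}]_{1\le i\le d(p),\ n\ge0},\qquad \pa_pv_i^{(n)}=v_i^{(n+1)} .$$
The $\pa_q$, $q\in\ab/\ab'_+$, then form an infinite hierarchy of commuting evolutionary derivations.
\item[(3)] If $A$ is obstructed, then $(\R_A,\pa_p)$ is not a ring of differential polynomials for any $p\in\ab$.
\item[(4)] If $\ab^{\ge1}\subset L\g_+$, in particular if $A$ is smooth, then $A$ is unobstructed.
\end{enumerate}

\medskip

Every conjugacy class of $W$ is the monodromy of a smooth Heisenberg (\cite{KP}, \cite[\S5.3]{BF}), so (2) applies to every class. For the proof we fix $c$, $K$ and $B$ as in Lemma~\ref{B}. For a differential algebra $S$, let $\Sol(S)$ be the set of differential homomorphisms $(\R_A,\pa_p)\to(S,\pa)$. By Yoneda's lemma, $\R_A$ is a ring of differential polynomials in $d$ fields if and only if $\Sol(S)\cong S^d$ functorially in $S$.

\subsubsection{Proof of (1).}\label{fg}
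Suppose that $p$ is not admissible. A given finite subset of $\R_A$ is $K$--invariant if $c$ is taken large enough. Since $[p,\kk_\infty]\subset\kk_\infty$, the functions annihilated by $\kk_\infty$ form a differential subalgebra containing this subset. It is a proper subalgebra, because $\Gr^\circ=B\times K$ and $\kk_\infty\ne\ab'_+$ by Lemma~\ref{limit}.

Now let $p$ be admissible. By Lemmas~\ref{limit} and~\ref{explicit}, $K$ is adapted and $K_\infty=A'_+$. Put $B_1=\Gr^\circ/K_1$, an affine variety with a projection $\pi:B_1\to B$. Since $K_1$ fixes $p$ modulo $\kk$, sending $g$ to the image of the vector $g\cdot p$ defines a morphism $\phi:B_1\to TB$. We claim that
\begin{equation}\label{control}
\Sol(S)=\{\beta\in B_1(S):\ \pa(\pi\beta)=\phi(\beta)\ \text{ in } TB(S)\}.
\end{equation}
For $n=0,\infty$, let $T_n$ be the set of $g\in\Gr^\circ(S)$ such that $\pa g=g\cdot J$ for some $J\in p+\kk_n(S)$. This $J$ is unique since $K$ acts freely, and replacing $g$ by $gk$ replaces $J$ by $J^k$. The left side of \eqref{control} is $T_\infty/K_\infty(S)$ and the right side is $T_0/K_1(S)$. Proposition~\ref{gauge} shows that the natural map between them is bijective. Thus $\R_A$ is generated by $\C[B_1]$, subject to the differential relations in \eqref{control}.

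\subsubsection{Proof of (2).}
Let $\ab^\perp$ be the orthogonal complement of $\ab$ over $F$. For $s\ge0$ put $\mathfrak w_s=\ab'_++(\ab^\perp)^{>-s}$. We first find an $s$ such that
\begin{equation}\label{span}
\mathfrak w_s+\Ad_g\inv L\g_-=L\g\qquad\text{for all } g\in LG_{>0}.
\end{equation}
Fix $m\geq1$ with $z^{-m}L\g_+\subset\mathfrak w_0$. For given $s$ and $g$, the equality says that
$$\Ad_g:\ \mathfrak w_s/z^{-m}L\g_+\longrightarrow L\g/(L\g_-+z^{-m}L\g_+)$$
is onto. Both spaces are finite--dimensional, so this defines an open subset $\Omega_s\subset LG_{>0}$, increasing with $s$. The annihilator of $\ab'_++\ab^\perp+\Ad_g\inv L\g_-$ consists of the $\xi\in\ab$ with $\langle\xi,\ab'_+\rangle=0$ and $\Ad_g\xi\in L\g_-$. It is zero because $A$ is unobstructed. So the $\Omega_s$ contain all $\C$--points of $LG_{>0}$, and hence cover it. Quasi--compactness gives \eqref{span}.

Let $p$ be admissible, and put
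$$\kk^\sharp=\ab'_+\oplus\bigoplus_{r>0}\q_r^{>c+r/2},\qquad
\kk^\flat=\ab'_+\oplus\bigoplus_{r>0}\q_r^{>c-r/2}.$$
Then $\kk_1\subset\kk^\sharp\subset\kk\subset\kk^\flat$. Choose $\rho$ so that $r_\alpha(p)\ge\rho$ for all $\alpha$ implies $\kk^\flat\supset\mathfrak w_s$ and $\dim\kk/\kk^\sharp\ge\ell$.

The ultrametric inequality gives $[\q_r,\q_{r'}]\subset\q_{r'}$ for $r<r'$, and $[\q_r,\q_r]\subset\bigoplus_{r'\le r}\q_{r'}$. Since $\ab^{>c}\subset\ab'_+$, it follows that $\kk^\sharp$ is a subalgebra. Moreover $[\kk^\sharp,\kk^\flat]\subset\kk^\flat$. Indeed, $[\q_r^{>c+r/2},\q_{r'}^{>c-r'/2}]$ lies in $\q_{r'}^{>c-r'/2}$ if $r<r'$, and in $L\g^{>c}$ if $r\ge r'$. Finally $[p,\kk^\sharp]+\kk=\kk^\flat$ by \eqref{shift}. Hence the group $K^\sharp=\exp\kk^\sharp$ preserves the affine space $Z=(p+\kk^\flat)/\kk$. The orbit of $[p]$ is open and closed, so $Z=K^\sharp/K_1$.

Therefore $B_1=\Gr^\circ\times^{K^\sharp}Z$ is a bundle of affine spaces over
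$$B^\sharp=\Gr^\circ/K^\sharp=B\times K/K^\sharp .$$
The base $B^\sharp$ is an affine space, by Lemma~\ref{B} and the choice of $\rho$. On the fiber over $g$, the map $\phi$ is the projection
$$Z\longrightarrow L\g/(\kk+\Ad_g\inv L\g_-).$$
It is affine linear, and it is onto by \eqref{span}. Since $B^\sharp$ is affine, this surjection of bundles splits. We get $B_1\cong TB\times_B\mathcal E$, where $\mathcal E=\phi\inv(0)$ is a torsor under a vector bundle on $B^\sharp$. The torsor is trivial, and so is the vector bundle, since vector bundles on an affine space are trivial (the Quillen--Suslin theorem \cite{Qu}). Thus $\mathcal E\cong B\times\Aff^e$ over $B$, with $e\ge\ell$.

We have shown that $B_1\cong TB\times\Aff^e$, with $\phi$ the first projection. Now \eqref{control} gives $\Sol(S)\cong(B\times\Aff^e)(S)$. The variety $B\times\Aff^e$ is an affine space, and its dimension is $\dim B_1-\dim B=\dim K/K_1=d(p)$.

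\subsubsection{Proof of (3).}
After conjugating $A$ by $LG_+$, we may assume that there is a nonzero $\xi\in\ab\cap\g[z]$ with $\langle\xi,\ab'_+\rangle=0$. Choose a section $g:Gr^\circ_A\to LG_{>0}$, and let $\theta=\langle\xi,g\inv\delta g\rangle$, where $\delta$ is the de Rham differential of $Gr^\circ_A$. This is an algebraic one--form, since it involves finitely many coefficients of $g$.

Let $\eta\in L\g_{>0}$ and $\epsilon^2=0$. The trajectory $g(t,\epsilon)$ of the point $1+\epsilon\eta$ under $\pa_p$ is determined by a factorization
$$(1+\epsilon\eta)e^{tp}=h\,g\,a,\qquad h\in LG_-,\quad a\in A'_+ .$$
Taking the logarithmic derivative in $\epsilon$ at $\epsilon=0$ gives
$$\Ad_{e^{-tp}}\eta=\Ad_{e^{-tp}}(\pa_\epsilon h\cdot h\inv)+\Ad_a\inv(g\inv\pa_\epsilon g)+a\inv\pa_\epsilon a .$$
Pair this with $\xi$, which is fixed by $A$ and annihilates $L\g_-$ and $\ab'_+$. We find
$$\theta(\pa_\epsilon g(t,\epsilon))=\langle\xi,\eta\rangle .$$
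This is independent of $t$, and it is nonzero for some $\eta$.

Suppose that $\R_A=\C[v_i^{(n)}]$, and write $\theta$ as a finite sum $\sum f_{i,n}\,\delta v_i^{(n)}$. As $\eta$ varies we obtain all tangent vectors at the base point, so the series $y_i(t)=\pa_\epsilon v_i(g(t,\epsilon))$ take all values in $\C[[t]]$ independently. The linear differential operator
$$(y_i)\longmapsto\sum f_{i,n}(g(t,0))\,\pa_t^ny_i$$
therefore has image exactly $\C$. This is impossible: a nonzero ordinary differential operator on $\C[[t]]$ has a finite--dimensional kernel, hence an infinite--dimensional image.

\subsubsection{Proof of (4).}
Here $\ab^{\ge1}\subset\ab'_+$. By \eqref{series}, an element $\xi\in\ab$ annihilating $\ab^{\ge1}$ lies in $\ab^{>0}$, so the eigenvalues of $\ad\xi$ vanish at $\infty$. Suppose that $\xi$ is conjugate into $\g[z]$. Then the non-leading coefficients of the characteristic polynomial of $\ad\xi$ are polynomials in $z$ vanishing at $\infty$, so they are zero. Thus $\xi$ is both nilpotent and semisimple, and $\xi=0$.

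\subsection{Examples.}\label{examples}

In both examples $G=SL_2$, so that every admissible element is strongly regular. They show that the description of $\R_A$ in \cite[\S8.5]{BF} does not hold for all singular Heisenbergs.

\subsubsection{The tacnode.}
Let $\ab=F\xi$ with $\xi=\begin{pmatrix}1&z^2\\0&-1\end{pmatrix}$. Then $\ab'_+=z^{-2}\Oo\xi$ and $(\xi,\xi)$ is constant, so $\langle\xi,\ab'_+\rangle=0$. Thus $A$ is obstructed, and no $p$ makes $\R_A$ a ring of differential polynomials.

\subsubsection{The cusp.}
Let $\ab=Fp$ with $p=\begin{pmatrix}0&z^2\\z\inv&0\end{pmatrix}$. Then $\ab'_+=z^{-2}\Oo p=\ab^{\ge1}$, so $A$ is unobstructed, and $p$ is admissible with $r_\alpha(p)=1/2$. We show that $(\R_A,\pa_p)$ is not a ring of differential polynomials, so the bound $\rho$ cannot be dropped from Theorem~\ref{soliton}(2).

Let $\lambda\in\C^\times$ act by $z\mapsto\lambda^2z$ and conjugation by $\operatorname{diag}(1,\lambda^3)$. It multiplies $p$ by $\lambda$, so it acts on the zero locus of $\pa_p$. For a ring of differential polynomials this locus is an affine space, on which $\C^\times$ must have a fixed point. A fixed point of $Gr^\circ_A$ lifts to a fixed point of $LG_{>0}$, since $\C^\times$ acts on the fiber by affine transformations. There is no zero weight in $L\g_{>0}$, so that point is $1$. But $\pa_p$ does not vanish there: every element of $p+\ab'_+$ has lower left entry $z\inv+O(z^{-3})$, so $p\notin L\g_-+\ab'_+$.

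\section{Integrable Systems for Graded Heisenbergs.}\label{sec graded}

In this section we remove the bound $\rho$ in the setting of \cite{dGHM}. The leading term of an admissible $p$ need not act injectively on the Lie algebra of the gauge group, so the usual construction of a canonical form does not apply. We construct one by induction on a chain of twisted Levi subalgebras.

\subsection{The Phase Space.}

For $x\in\h_\Q$ put $D_x=-z\pa_z+\ad x$. Suppose that $\ab$ is {\em graded}, that is $D_x\ab\subset\ab$. Every class $[w]$ has such a representative for some $x$ \cite{KP}. Conjugation by $z^{-x}$ takes $D_x$ to $-z\pa_z$, so it takes $\ab\otimes_F E$ to a constant Cartan subalgebra. We may therefore choose $\gamma$ in \S\ref{filt} so that the filtration is the one by eigenvalues of $D_x$. A superscript $j$ will denote the component of $D_x$--degree $j$.

Let $y\in\h_\Q$, and let $\pp$ be the sum of the eigenspaces of $D_y$ with eigenvalue $\le0$. As in \cite{dGHM}, we assume that
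\begin{equation}\label{order}
L\g^{\le0}\subset\pp .
\end{equation}
The choice $y=x$ is always possible, and gives the modified hierarchies. The choice $y=0$, $\pp=\g[z]$ is possible when $|\alpha(x)|<1$ for all roots $\alpha$, and gives those of KdV type.

Let $\g_y=\ker D_y$, a finite--dimensional graded Lie algebra. The set of affine roots is stable under negation, so \eqref{order} implies that the eigenvalues of $D_y$ on $L\g^{\ge0}$ are $\ge0$. Hence $L\g^0\subset\g_y$, and $\n=\pp\cap L\g^{>0}$ equals $\g_y^{>0}$. A homogeneous element of $\g_y$ of nonzero degree acts nilpotently on each eigenspace of $D_y$, so it is a nilpotent element of $L\g$. In particular $\n\cap\ab=0$.

Put $U=LG^{>0}$, $N=\exp\n$ and $A^{>0}=\exp\ab^{>0}$. Recall that a decomposition of a positively graded Lie algebra into graded subspaces gives a unique factorization of its group into their exponentials. So
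$$P=N\bs U/A^{>0}$$
is an affine scheme, and $U\cong N\times P\times A^{>0}$. The space $N\bs U$ is the big cell of the affine flag manifold attached to $\pp$. Its tangent space at $u$ is $L\g/\Ad_u\inv\pp$, and $\ab$ acts on $P$ by commuting vector fields $\pa_q$. For $y=0$ we have $U=N\ltimes LG_{>0}$ and $P=Gr^\circ_A$.

\subsubsection{Theorem.}\label{graded}
Let $\ab$ be graded, assume \eqref{order}, and let $p\in\ab$. Then $(\C[P],\pa_p)$ is a ring of differential polynomials in finitely many fields if and only if $p$ is admissible. The number of fields is $d(p)$.

\medskip

If $p$ is not admissible, the first paragraph of \S\ref{fg} applies with $K=A^{>0}LG^{>c}$, since $\kk_\infty\not\subset\n+\ab^{>0}$. It shows that $\C[P]$ is not finitely generated. From now on $p$ is admissible.

\subsection{Twisted Levi Subalgebras.}

By a {\em Levi subalgebra} we mean the centralizer $\lv\subset L\g$ of a set of homogeneous elements of $\ab$. It is graded, it is reductive over $F$, and over $E$ it is spanned by $\ab$ and root spaces. Put $\lv_-=\lv\cap\pp$, $\n_\lv=\lv\cap\n$, $N_\lv=\exp\n_\lv$ and $U_\lv=\exp\lv^{>0}$. For a differential algebra $S$, put
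$$\wt Y_\lv(S)=\Ad(U_\lv(S))\,p+\lv^{>0}(S),\qquad Y_\lv(S)=\wt Y_\lv(S)\cap\lv_-(S).$$
The group $N_\lv(S)$ acts on $Y_\lv(S)$ by gauge transformations.

\subsubsection{Lemma.}\label{levi gauge}
An element $J\in\lv(S)$ lies in $\wt Y_\lv(S)$ if and only if $J^u\in p+\ab^{>0}(S)$ for some $u\in U_\lv(S)$. This $u$ is unique up to right multiplication by $A^{>0}(S)$.

\subsubsection{Proof.}
The condition is sufficient because $u\inv\pa u\in\lv^{>0}(S)$. Take $K=U$, so that $K_\infty=A^{>0}$. Uniqueness is Proposition~\ref{gauge}(1). The isomorphisms \eqref{shift} restrict to the spaces $\q_r\cap\lv$. As in Lemma~\ref{explicit}, it follows that $K_{n+1}\cap U_\lv$ is transitive on $(p+\kk_n\cap\lv)/(\kk_{n+1}\cap\lv)$. So the construction in \S\ref{gauge proof} can be carried out inside $U_\lv$, and this gives existence.

\subsubsection{Lemma.}\label{complements}
Let $\m\subset\lv$ be Levi subalgebras. There are closed graded subspaces $\m_+$ and $\s$, stable under $\ad\n_\m$, such that
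$$\m=\m_-\oplus\m_+,\qquad \lv=\lv_-\oplus\m_+\oplus\s .$$

\subsubsection{Proof.}
The point is that $\n_\m$ lies in a semisimple subalgebra of $\m_-$. Put $\ff=\m\cap\g_y\subset\m_-$. Then $\ff^0=\m^0$ and $\ff^{>0}=\n_\m$.

Let $e\in\ff^j$ be nonzero, with $j\ne0$. It is nilpotent, so by the Jacobson--Morozov theorem over $F$ there is $f_0\in\m$ with $[[e,f_0],e]=2e$. We may replace $f_0$ by its component of degree $-j$. Then $h=[e,f_0]$ lies in $\m^0\subset\g_y$. By Morozov's lemma, the pair $e,h$ extends to an $\mathfrak{sl}_2$--triple $(e,h,f)$ in $\m$. Apply $D_y$ and $D_x$ to the relations $[e,f]=h$ and $[h,f]=-2f$. We find that $D_yf$ and $D_xf+jf$ commute with $e$ and have weight $-2$ for $h$, so both vanish. Thus $f\in\ff^{-j}$, and $e$ lies in a copy of $\mathfrak{sl}_2$ inside $\ff$.

The radical $\mathfrak r$ of $\ff$ is a graded ideal, so it follows that $\mathfrak r\subset\ff^0$. Consequently $[\ff^j,\mathfrak r]=0$ for $j\ne0$. Let $\ff'$ be the subalgebra generated by the $\ff^j$ with $j\ne0$. It is an ideal of $\ff$, and its radical $\ff'\cap\mathfrak r$ is central. It is generated by copies of $\mathfrak{sl}_2$, so it is perfect. Hence $\ff'$ is semisimple, and it contains $\n_\m$.

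On $\ff'$ we have $D_x=\ad h_1$ for a semisimple element $h_1\in\ff'$ of degree $0$. The space $\g[z,z\inv]$ is the sum of the finite--dimensional eigenspaces of $D_y$, which are stable under $\ff'$ and $D_x$. On it the operator $D_x-\ad h_1$ is diagonalizable and commutes with $\ff'$. Therefore $\g[z,z\inv]$ is a completely reducible module over $\C D_x\ltimes\ff'$. Its intersections with $\m_-\subset\m$ and with $\lv_-+\m\subset\lv$ are submodules. We take for $\m_+$ and $\s$ the closures of complementary submodules.

\subsection{Canonical Form.}

Let $d_\lv$ be the sum of the $r_\alpha(p)$ over the roots of $\lv$.

\subsubsection{Proposition.}\label{canonical}
For every Levi subalgebra $\lv$ there is an $N_\lv(S)$--equivariant bijection
$$Y_\lv(S)\cong S^{d_\lv}\times N_\lv(S),$$
functorial in the differential algebra $S$. On the right the group acts by right translation on the second factor.

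\subsubsection{Proof.}
We use induction on $\dim_F\lv$, and omit $S$ from the notation for points. If $\lv=\ab$, then $N_\lv$ is trivial and $Y_\lv$ is the single point $\sum_{j\le0}p^j$.

Otherwise let $r>0$ be the largest of the $r_\alpha(p)$ over the roots of $\lv$. The components $p^j$ with $j<-r$ are central in $\lv$. Put $\Lambda=p^{-r}$, and let $\m$ be its centralizer in $\lv$. The roots of $\m$ are those roots of $\lv$ with $r_\alpha(p)<r$. Thus $\m$ is a smaller Levi subalgebra, and
$$\lv=\m\oplus[\lv,\Lambda],\qquad d_\lv=d_\m+r\dim_F(\lv/\m).$$
Choose $\m_+$ and $\s$ as in Lemma~\ref{complements}. They lie in positive degrees by \eqref{order}. Define
$$Y'=\{(\xi,\mu)\in\s\times\wt Y_\m:\ \mu^{\exp(-\xi)}\in\lv_-\}.$$
An element $n\in N_\m$ acts on $Y'$ by $(\xi,\mu)\mapsto(\Ad_n\inv\xi,\mu^n)$.

\smallskip
{\em Step 1. The map $(\xi,\mu,n)\mapsto\mu^{\exp(-\xi)n}$ is a bijection $Y'\times^{N_\m}N_\lv\to Y_\lv$.}

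Let $\n'$ be a graded complement of $\n_\m$ in $\n_\lv$. Each element of the source has a unique representative with $n=e^{-\nu}$, $\nu\in\n'$. Since $\lv^{>0}=\n'\oplus\s\oplus\m^{>0}$, each $u\in U_\lv$ is uniquely a product $e^\nu e^\xi u_1$ with $\nu\in\n'$, $\xi\in\s$ and $u_1\in U_\m$.

Given $J\in Y_\lv$, factor in this way an element $u$ provided by Lemma~\ref{levi gauge}, and put $\mu=J^{e^\nu e^\xi}$. Then $\mu^{u_1}\in p+\ab^{>0}$, so $\mu\in\wt Y_\m$, and $(\xi,\mu,e^{-\nu})$ is a preimage of $J$. Conversely, let $(\xi,\mu,e^{-\nu})$ be any preimage. Lemma~\ref{levi gauge} for $\m$ gives $u_1\in U_\m$ such that $e^\nu e^\xi u_1$ takes $J$ into $p+\ab^{>0}$. This product is determined by $J$ up to $A^{>0}\subset U_\m$. So $J$ determines $\nu$, $\xi$ and $\mu$.

\smallskip
{\em Step 2. Write $\mu=\mu_-+\mu_+$ according to $\m=\m_-\oplus\m_+$. There is a functorial bijection $Y'\cong Y_\m\times S^{d_\lv-d_\m}$ whose first component is $(\xi,\mu)\mapsto\mu_-$.}

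Since $\m_+\subset\m^{>0}$, the condition $\mu\in\wt Y_\m$ means that $\mu_-\in Y_\m$, with $\mu_+$ arbitrary. Fix $\mu_-$. The $p^j$ with $j\le-r$ are central in $\m$, so $\mu^j=p^j$ for these $j$. Now expand
$$\mu^{\exp(-\xi)}=e^{\ad\xi}\mu+e^\xi\,\pa(e^{-\xi}).$$
In degree $j$, the condition that this lie in $\lv_-$ takes the form
\begin{equation}\label{rec}
\psi_j(\xi^{j+r},\mu_+^j)=f_j ,
\end{equation}
where $\psi_j$ is the linear map
$$\psi_j:\ \s^{j+r}\oplus\m_+^j\longrightarrow(\lv/\lv_-)^j,\qquad(\xi,\mu_+)\longmapsto[\xi,\Lambda]+\mu_+ ,$$
and $f_j$ is a differential polynomial in $\mu_-$, the $\mu_+^i$ with $i<j$, and the $\xi^i$ with $i<j+r$. Each $\psi_j$ is onto. Indeed $\Lambda\in\lv_-$, so
$$\lv=\m+[\lv,\Lambda]=\m+[\lv_-,\Lambda]+[\s,\Lambda]\subset\lv_-+\m_++[\s,\Lambda].$$
Fix a right inverse of each $\psi_j$. The degrees form a discrete set, and there are no unknowns or equations for $j\le-r$. So \eqref{rec} can be solved recursively, and the solutions are parametrized by one arbitrary element of $\ker\psi_j\otimes S$ for each $j$.

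We have $\dim\ker\psi_j=\dim\s^{j+r}-\dim\s^j$. The sum of these numbers over $j\le j_0$ is $\sum_{j_0<j\le j_0+r}\dim\s^j$. For large $j$ we have $\s^j\cong(\lv/\m)^j$, and $\ad\Lambda$ is an automorphism of $\lv/\m$ of degree $-r$. As in \eqref{count}, the sum equals $r\dim_F(\lv/\m)=d_\lv-d_\m$ for all large $j_0$. This completes Step 2.

\smallskip
The map $Y'\to Y_\m$ is $N_\m$--equivariant, because $\mu^n=\mu_-^n+\Ad_n\inv\mu_+$ and $\m_+$ is stable. By induction $Y_\m\cong S^{d_\m}\times N_\m$. By Step 2, the preimage of $S^{d_\m}\times\{1\}$ in $Y'$ is in functorial bijection with $S^{d_\lv}$. Hence $Y'\cong S^{d_\lv}\times N_\m$ equivariantly, and Step 1 gives the proposition.

\subsubsection{Proof of Theorem~\ref{graded}.}
A point of $P(S)$ lifts to some $u\in U(S)$. It is a differential homomorphism $\C[P]\to S$ if and only if there is $a\in\ab^{>0}(S)$ such that
$$J=\Ad_u(p+a)-\pa u\cdot u\inv\ \in\ \pp(S).$$
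This $a$ is unique, since $N\times A^{>0}$ acts freely on $U$. We have $J^u=p+a$, so $J\in Y_{L\g}(S)$. Multiplying $u$ on the right by $A^{>0}(S)$ does not change $J$, and multiplying it on the left by $N(S)$ changes $J$ by a gauge transformation. By Lemma~\ref{levi gauge}, the differential homomorphisms are therefore in bijection with $Y_{L\g}(S)/N(S)$. By Proposition~\ref{canonical} this set is $S^{d(p)}$, functorially in $S$, and the theorem follows.

\subsubsection{Example.}
Let $G=SL_n$, and let $n=n_1+\dots+n_k$ be any partition. Let $\ab$ consist of the traceless block diagonal matrices whose $i$th block lies in $F[\zeta_i]$, where $\zeta_i$ is the $n_i\times n_i$ matrix with $1$ on the subdiagonal and $z$ in the upper right corner. It is graded for the element $x$ whose $i$th block is $\frac1{2n_i}\operatorname{diag}(n_i-1,n_i-3,\dots,1-n_i)$. Since $|\alpha(x)|<1$ for all $\alpha$, Theorem~\ref{graded} applies to $Gr^\circ_A$ and every admissible $p$.

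For instance, the partition $5=3+2$ is not regular, so its Heisenberg has no strongly regular element. The element $p=\zeta_1\oplus\zeta_2$ has six roots with a pole of order $1/3$ and fourteen with a pole of order $1/2$. It identifies $\Gr_A$ with a stack of affine opers, and the flows on $Gr^\circ_A$ with a hierarchy of polynomial evolution equations in nine fields.

\end{document}
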